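\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
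\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita(#1;#2)}

\begin{document}

\title[Computing critical points]{Computing critical points between congruence-distributive varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point between varieties $\cV$ and $\cW$ is the least size of a semilattice that occurs as the semilattice of compact congruences of a member of~$\cV$, but of no member of~$\cW$; it is $\infty$ if there is no such semilattice. For finitely generated congruence-distributive varieties, Gillibert proved that it is finite, $\aleph_0$, $\aleph_1$, $\aleph_2$, or~$\infty$.

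We prove that its exact value can be computed from finite generating algebras. In particular, it is decidable whether two such varieties have the same congruence lattices, and whether they have the same finite ones. This answers questions of Gillibert and Plo\v s\v cica.

The algorithm rests on a description of the last two thresholds, valid whenever Gillibert's theorem applies. The critical point exceeds~$\aleph_1$ exactly when the congruence lattices of the finite pointed members of~$\cV$ can be represented in~$\cW$ functorially \emph{up to automorphisms}. It exceeds~$\aleph_2$ exactly when this can be done functorially. Hence the value~$\aleph_2$ cannot occur if the finite subdirectly irreducible members of~$\cW$ are rigid.
\end{abstract}

\maketitle

\section{Introduction}

Given two finite algebras, can one tell whether the varieties they generate have the same congruence lattices? If they do not, can one tell how large a lattice is needed to see the difference? A search through finite lattices will not do, because the smallest witness may be uncountable.

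Write $\Conc A$ for the $(\vee,0)$-semilattice of compact congruences of an algebra~$A$, and $\Conc\cV$ for the class of semilattices isomorphic to $\Conc A$ for some~$A$ in the variety~$\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least cardinality of a semilattice that lies in $\Conc\cV$ and not in $\Conc\cW$, with the value~$\infty$ if $\Conc\cV\subseteq\Conc\cW$ (cf.~\cite{TW,G1}). Finitely generated varieties of lattices already show a range of behaviors. Denote by $\cM_n$ the variety generated by the lattice of length two with $n$ atoms, so that $\cM_2$ consists of the distributive lattices, and by $\cN_5$ the variety generated by the pentagon.
\begin{itemize}
\item $\crit{\cN_5}{\cM_2}=5$, while $\crit{\cM_3}{\cM_2}=\aleph_0$ (see \cite[Section~1]{G3} for the latter).
\item Two finitely generated varieties of modular lattices with critical point~$\aleph_1$ are constructed in~\cite{G1}.
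\item $\crit{\cM_m}{\cM_n}=\aleph_2$ whenever $m>n\ge3$ (cf. \cite{P1,P2,G2}).
\end{itemize}

Gillibert showed that no further infinite value appears under the following finiteness condition on the pair $(\cV,\cW)$.
\begin{itemize}
\item[(F)] Both varieties are locally finite. For every finite $A\in\cV$, the algebras $B\in\cW$ with $\Con B\cong\Con A$ are finite and fall into finitely many isomorphism classes.
\end{itemize}

\begin{theorem}[{\cite[Theorem~5.1]{G4}}]\label{T:G}
Under \textup{(F)}, the critical point $\crit{\cV}{\cW}$ is at most~$\aleph_2$ or equal to~$\infty$.
\end{theorem}

Condition~(F) holds if $\cV$ is locally finite and $\cW$ is a finitely generated congruence-modular variety of finite type (cf.~\cite{G4}). The theorem leaves five possibilities and does not say which one occurs.

Gillibert and Plo\v s\v cica \cite[Section~1]{GP} ask whether the containment $\Conc\cV\subseteq\Conc\cW$ is decidable for finitely generated varieties, and single out the congruence-distributive case. They point out that, even in that case, no algorithm is known for deciding whether the critical point is finite. Two partial results should be recalled. For finitely generated varieties of \emph{lattices}, containment holds if and only if $\cV$ is contained in~$\cW$ or in its dual~\cite{G3}; this decides containment, but does not give the critical point when containment fails. The paper~\cite{GP} decides whether a variety has as many finite congruence lattices as~$\cN_5$, assuming that its subdirectly irreducible members have the same congruence lattices as those of~$\cN_5$.

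Our main result settles the congruence-distributive case. We denote by $\Var A$ the variety generated by~$A$.

\begin{all}{Theorem~\ref{T:main}}
There is an algorithm which, given finite algebras $A_0$ and $B_0$ of finite similarity types with $\Var B_0$ congruence-distributive, determines whether $\crit{\Var A_0}{\Var B_0}$ is finite, $\aleph_0$, $\aleph_1$, $\aleph_2$, or~$\infty$. If $\Var A_0$ is also congruence-distributive, the algorithm returns the exact value in the finite case as well.
\end{all}

In particular, critical points between finitely generated varieties of lattices are computable. Each of the four thresholds is shown to be equivalent to the existence of a lifting for one explicit \emph{finite} category (Theorem~\ref{T:tests}).

The delicate point is to separate $\aleph_1$ from~$\aleph_2$. For this we introduce \emph{weak liftings} (Definition~\ref{D:weak}). A weak lifting assigns to each finite $A\in\cV$ an algebra $\Gamma A\in\cW$ with the same congruence lattice, and to each homomorphism an orbit of homomorphisms under a group of automorphisms of the target. It is \emph{strict} if these groups are trivial, and it is then a functor. In the next statement $\cV$ is assumed to have a constant; adding one does not change $\Conc\cV$.

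\begin{all}{Theorem~\ref{T:structure}}
Assume \textup{(F)}. Then $\crit{\cV}{\cW}>\aleph_1$ if and only if $\cV$ has a weak lifting in~$\cW$, and $\crit{\cV}{\cW}>\aleph_2$ if and only if $\cV$ has a strict one.
\end{all}

Thus the value~$\aleph_2$ is always caused by automorphisms. If the finite subdirectly irreducible members of~$\cW$ have none, the bound in Theorem~\ref{T:G} drops to~$\aleph_1$ (Corollary~\ref{C:rigid}).

Several of our tools come from earlier work. The passage from a large algebra to a diagram, in Section~\ref{S:free}, is a special case of the methods of \cite{G1,GW,G4}. The device of maximizing the size of finite quotients, in order to turn embeddings into isomorphisms, is taken from~\cite{G4}. Ladders are the standard means of constructing representations of size~$\aleph_1$ (see the survey~\cite{We}, and \cite{G2} for critical points). Section~\ref{S:local} combines Plo\v s\v cica's limit construction (cf. \cite[Section~3]{GP}) with a theorem of Barto~\cite{Ba} and a consistency argument going back to Bergman~\cite{Be} (see also~\cite{JCC}). In Section~\ref{S:canon} we use the Dual Ramsey Theorem~\cite{CS} to reduce infinite diagrams to finite ones. Obtaining decidability from a Ramsey theorem in this way is an idea of Bodirsky, Pinsker, and Tsankov~\cite{BPT}.

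\section{Basic concepts}\label{S:basic}

Algebras are nonempty, and a natural number $n$ is the set $\set{0,\dots,n-1}$. For a homomorphism $h\colon A\to A'$, the map $\Con h\colon\Con A\to\Con A'$ sends a congruence to the congruence generated by its image. Its right adjoint is $\beta\mapsto h^{-1}(\beta)$. The lattice $\Con A$ and the semilattice $\Conc A$ determine each other. A \emph{diagram} is a functor into a variety, and a poset or preordered set is viewed as a category.

\begin{definition}
A \emph{lifting} of $A\in\cV$ is an algebra $B\in\cW$ together with an isomorphism $\tau\colon\Con A\to\Con B$. Given liftings $(B,\tau)$ of~$A$ and $(B',\tau')$ of~$A'$, a homomorphism $\varphi\colon B\to B'$ \emph{lifts} $h\colon A\to A'$ if $(\Con\varphi)\circ\tau=\tau'\circ\Con h$. A \emph{lifting of a diagram} in~$\cV$ is a diagram in~$\cW$, indexed by the same category, whose objects and arrows lift the corresponding objects and arrows.
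\end{definition}

Passing to right adjoints, we see that $\varphi$ lifts $h$ if and only if
\begin{equation}\label{E:adj}
\varphi^{-1}(\tau'(\beta))=\tau(h^{-1}(\beta)),\quad\text{for all }\beta\in\Con A'.
\end{equation}
In that case $\ker\varphi=\tau(\ker h)$, so $\varphi$ is one-to-one if and only if $h$ is.

\begin{lemma}\label{L:quot}
Let $(B,\tau)$ lift $A$, and let $q\colon A\onto A_1$. Then $B_q=B/\tau(\ker q)$ is, in a unique way, a lifting of~$A_1$ such that the projection $B\onto B_q$ lifts~$q$. Suppose further that $\varphi\colon B\to B'$ lifts $h\colon A\to A'$, that $q'\colon A'\onto A_1'$, and that $h_1\colon A_1\to A_1'$ satisfies $h_1q=q'h$. Then $\varphi$ induces a homomorphism $B_q\to B'_{q'}$, which lifts~$h_1$.
\end{lemma}

\begin{proof}
The first statement is the Correspondence Theorem. The composite $B\to B'\to B'_{q'}$ lifts $h_1q$, so its kernel contains $\tau(\ker q)$. The induced homomorphism lifts~$h_1$ because $\Con q$ is surjective.
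\end{proof}

Adding a constant symbol to the type of~$\cV$, with no new identity, changes neither $\Conc\cV$ nor the validity of~(F). \emph{Until the end of the proof of Theorem~\textup{\ref{T:tests}}, we assume that \textup{(F)} holds and that $\cV$ has a constant~$c$.} We denote by $F(X)$ the free algebra of~$\cV$ on a set~$X$, possibly empty, and we regard $F(X)$ as a subalgebra of $F(Y)$ when $X\subseteq Y$.

\begin{lemma}\label{L:basic}\hfill
\begin{enumerate}
\item If a diagram in~$\cV$ indexed by a directed poset has a lifting, then so does its colimit.
\item For an infinite cardinal~$\kappa$, the following are equivalent: $\crit{\cV}{\cW}>\kappa$; the algebra $F(\kappa)$ has a lifting; every member of~$\cV$ with at most $\kappa$ elements has a lifting.
\item A poset-indexed diagram of finite members of~$\cV$ has a lifting, provided that all its finite subdiagrams do.
\end{enumerate}
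\end{lemma}

\begin{proof}
(1) The functor $\Conc$ preserves directed colimits.

(2) The first condition implies the second, as $\card F(\kappa)\le\kappa$. The second implies the third by Lemma~\ref{L:quot}. Now let $A\in\cV$ with $\card\Conc A\le\kappa$. Take a subalgebra of size at most~$\kappa$ containing generating pairs for every compact congruence of~$A$. A containment between two finitely generated congruences of~$A$ is witnessed in a finite subalgebra. Closing off under such witnesses gives a subalgebra $A'$ of size at most~$\kappa$ with $\Conc A'\cong\Conc A$. So the third condition implies the first.

(3) By (F), each finite algebra has a finite set of liftings representing all of them up to isomorphism. The liftings of the diagram whose objects are taken from these sets form a closed subset of a product of finite sets. Each of the defining conditions involves finitely many coordinates, so compactness applies.
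\end{proof}

\section{Diagrams of free algebras}\label{S:free}

Consider the following families of sets, ordered by inclusion:
\begin{align*}
\cP_1&=\setm{n}{n<\omega},\\
\cP_2&=\text{the nonempty finite intervals of }\ZZ,\\
\cP_3&=\text{the nonempty finite subsets of }\ZZ.
\end{align*}
We denote by $\vec F_k$ the diagram formed by the algebras $F(s)$, for $s\in\cP_k$, and the inclusion maps. The next lemma is essentially known. We include the short argument for $k\le2$.

\begin{lemma}\label{L:free}
Let $k\in\set{1,2,3}$. If $\crit{\cV}{\cW}>\aleph_{k-1}$, then $\vec F_k$ has a lifting.
\end{lemma}

\begin{proof}
By \cite[Corollary~4.8]{G4}, if (F) holds and $F(\aleph_2)$ has a lifting, then every diagram of finite algebras and embeddings in~$\cV$, indexed by a finite $(\vee,0)$-semilattice, has a lifting. Together with Lemma~\ref{L:basic}, this settles the case $k=3$.

Let $k\le2$, put $\kappa=\aleph_{k-1}$, and let $(G,\xi)$ lift $F(\kappa)$. For finite $s\subseteq\kappa$, let $r_s\colon F(\kappa)\onto F(s)$ fix $s$ and send the other generators to~$c$. Lemma~\ref{L:quot} gives a lifting $(G_s,\xi_s)$ of $F(s)$ and a surjection $p_s\colon G\onto G_s$ that lifts~$r_s$. As $G_s$ is finite, there is a finite subalgebra $H_s$ of~$G$ with $p_s(H_s)=G_s$. There is also a finite set $S(s)\supseteq s$ such that, for all $x,y\in H_s$, the compact congruence $\xi^{-1}(\Theta_G(x,y))$ is generated by pairs of elements of $F(S(s))$. Proceeding by induction on $\card s$, we may choose $H_s$ and $S(s)$ isotone in~$s$.

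Suppose that $s\subseteq t$ and $S(s)\cap t=s$, and let $\iota\colon F(s)\into F(t)$ be the inclusion. Then $r_t$ and $\iota r_s$ agree on $F(S(s))$. Consequently
\[
\xi_t^{-1}\bigl(\Theta_{G_t}(p_tx,p_ty)\bigr)
=(\Con\iota)\,\xi_s^{-1}\bigl(\Theta_{G_s}(p_sx,p_sy)\bigr),
\quad\text{for all }x,y\in H_s.
\]
It follows that $p_sx\mapsto p_tx$, for $x\in H_s$, is a well-defined homomorphism $G_s\to G_t$ and that it lifts~$\iota$. These homomorphisms are compatible with composition, because $H_s\subseteq H_t$. So it suffices to find copies of the relevant posets, made of subsets of~$\kappa$, in which $s\subseteq t$ implies $S(s)\cap t=s$.

For $k=1$, choose successively $\alpha_n\notin S(\set{\alpha_0,\dots,\alpha_{n-1}})$ and take the sets $\set{\alpha_0,\dots,\alpha_{n-1}}$.

For $k=2$, fix~$n$. Choose countable limit ordinals $\delta_0<\dots<\delta_n$ such that $s\subseteq\delta_i$ implies $S(s)\subseteq\delta_i$. For $i=n,n-1,\dots,1$, in this order, choose $\alpha_i$ with $\delta_{i-1}\le\alpha_i<\delta_i$ and $\alpha_i\notin S(\set{\alpha_{i+1},\dots,\alpha_n})$. The set $S(\set{\alpha_i,\dots,\alpha_j})$ is contained in~$\delta_j$, so it omits $\alpha_l$ for $l>j$. It omits $\alpha_l$ for $l<i$ by the choice of~$\alpha_l$. Hence the part of $\vec F_2$ indexed by the subintervals of $[1,n]$ has a lifting, and Lemma~\ref{L:basic}(3) applies.
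\end{proof}

\section{Lifting up to automorphisms}\label{S:weak}

\begin{definition}\label{D:weak}
A \emph{weak lifting} of~$\cV$ in~$\cW$ consists of a lifting $\Gamma A$ of each finite $A\in\cV$ and, for each homomorphism $h\colon A\to A'$ between finite members of~$\cV$, a nonempty set $E(h)$ of homomorphisms $\Gamma A\to\Gamma A'$ that lift~$h$, subject to the following conditions.
\begin{itemize}
\item[(W1)] $E(h')\circ\varphi=E(h'h)$, whenever $h'h$ is defined and $\varphi\in E(h)$.
\item[(W2)] If $h$ is surjective, then so is every member of $E(h)$.
\end{itemize}
It is \emph{strict} if every $E(h)$ is a singleton.
\end{definition}

The set $E(\id_A)$ is a group of automorphisms of the finite algebra $\Gamma A$, each of which fixes every congruence. By (W1), the set $E(h)$ is a single orbit of $E(\id_{A'})$. Thus a weak lifting is strict if and only if all these groups are trivial. It is then a functor that preserves surjections.

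\begin{lemma}\label{L:ladder}
If $\cV$ has a weak lifting, then $\crit{\cV}{\cW}>\aleph_1$. If it has a strict one, then $\crit{\cV}{\cW}=\infty$.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{L:basic}(1), since every member of~$\cV$ is the directed union of its finite subalgebras.

For the first, let $A\in\cV$ have at most $\aleph_1$ elements. By Ditor~\cite{Di}, there is a lattice~$K$ of cardinality~$\aleph_1$ in which every principal ideal is finite and every element has at most two lower covers. Fix a surjection $K\onto A$, and let $A_k$ be generated by the image of the principal ideal of~$k$. Then $A$ is the directed union of the finite algebras~$A_k$. For $l\le k$, write $E_l^k=E(A_l\into A_k)$.

We construct $g_l^k\in E_l^k$, with $g_k^k=\id$ and $g_m^kg_l^m=g_l^k$, by induction on the height of~$k$. Let $k_1,k_2$ be the lower covers of a nonzero element~$k$, possibly equal, and put $k_0=k_1\wedge k_2$. Choose $\varphi_1\in E_{k_1}^k$. By (W1),
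\[
\varphi_1g_{k_0}^{k_1}\in E_{k_0}^k=E_{k_2}^k\circ g_{k_0}^{k_2},
\]
so there is $\varphi_2\in E_{k_2}^k$ with $\varphi_2g_{k_0}^{k_2}=\varphi_1g_{k_0}^{k_1}$. For $l\le k_i$ put $g_l^k=\varphi_ig_l^{k_i}$. If $l$ lies below both $k_1$ and~$k_2$, then $l\le k_0$ and the two definitions agree. We obtain a lifting of the diagram $(A_k)_{k\in K}$, and we conclude by Lemma~\ref{L:basic}(1,2).
\end{proof}

The converse is the main step of this section.

\begin{lemma}\label{L:weak}
If $\vec F_2$ has a lifting, then $\cV$ has a weak lifting. If $\vec F_3$ has a lifting, then $\cV$ has a strict one.
\end{lemma}

\begin{proof}
Let $k\in\set{2,3}$, and suppose that $\vec F_k$ has a lifting. Identify each $F(s)$ with $F(\card s)$ by the increasing bijection, and form the compact space of liftings of~$\vec F_k$ as in the proof of Lemma~\ref{L:basic}(3). The group $\ZZ$ acts on this space by translation. Choose a lifting $\vec G$ in a minimal nonempty closed invariant subset. That subset is covered by finitely many translates of any neighborhood of~$\vec G$, so $\vec G$ returns to the neighborhood with bounded gaps. In other words,
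\begin{equation}\label{E:rec}
\text{each finite part of $\vec G$ recurs arbitrarily far to the left and to the right.}
\end{equation}

Let $A\in\cV$ be finite. An \emph{assignment} in~$A$ is a map $f\colon s\to A$ with $s\in\cP_k$. It is \emph{generating} if its extension $F(s)\to A$ is surjective. In that case Lemma~\ref{L:quot} yields a quotient $G_f$ of~$G_s$ that lifts~$A$. If $f$ and $f'$ are generating assignments in $A$ and~$A'$, and if $h\colon A\to A'$ satisfies $hf\subseteq f'$, then the same lemma yields a homomorphism
\[
[h]_f^{f'}\colon G_f\to G_{f'}
\]
that lifts~$h$. As these maps are induced by those of~$\vec G$, we have
\begin{equation}\label{E:comp}
[h']_{f'}^{f''}\circ[h]_f^{f'}=[h'h]_f^{f''}.
\end{equation}
If $hf=f'$, then $[h]_f^{f'}$ is surjective.

By (F), the cardinalities of the algebras $G_f$ are bounded for fixed~$A$. Call a generating assignment $f$ \emph{full} if $\card G_f$ is as large as possible. The maps $[\id]_f^{f'}$ are one-to-one. Hence every extension $f'$ of a full assignment~$f$ is full, and $[\id]_f^{f'}$ is an isomorphism. By~\eqref{E:rec}, there are full assignments in~$A$ with domains arbitrarily far to the left, and arbitrarily far to the right.

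Until the last paragraph of the proof, we only use assignments whose domain is an interval. A \emph{path} is a finite sequence of full assignments in the same algebra, any two consecutive terms of which are comparable under inclusion. Composing the corresponding isomorphisms $[\id]$ and their inverses along a path from $f$ to~$g$, we get an isomorphism $G_f\to G_g$ that lifts the identity. We call it a \emph{transport} from $f$ to~$g$.

\begin{claim}\label{Cl:path}
Any two full assignments in~$A$ are joined by a path. Every assignment~$p$ in~$A$ has a full extension, and any two full extensions of~$p$ are joined by a path consisting of extensions of~$p$.
\end{claim}

\begin{cproof}
Two assignments with disjoint domains have a common extension. Applying this to the given assignments and to a full assignment lying far to the right of them, we obtain the first two assertions.

Let $p$ have domain $[i,j]$, and let $f_1,f_2$ be full extensions of~$p$. Extend $f_1$ to an assignment $f_1'$ containing a full assignment that lies to the left of~$i$. The restriction $l$ of~$f_1'$ to the integers $\le j$ is a full extension of~$p$. Symmetrically, extend $f_2$ to an assignment~$f_2'$ whose restriction~$r$ to the integers $\ge i$ is full. The domains of $l$ and~$r$ meet exactly in $[i,j]$, where both maps equal~$p$. So
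\[
f_1\subseteq f_1'\supseteq l\subseteq l\cup r\supseteq r\subseteq f_2'\supseteq f_2
\]
is a path as required.
\end{cproof}

Fix a full assignment $f_A$ in each~$A$, and put $\Gamma A=G_{f_A}$. Given $h\colon A\to A'$ and a full assignment $f$ in~$A$, choose a full extension $f'$ of $hf$ and put
\[
O_f(h)=\setm{\gamma\circ[h]_f^{f'}}{\gamma\text{ is a transport from $f'$ to $f_{A'}$}}.
\]
By~\eqref{E:comp}, this nonempty set does not change if $f'$ is replaced by an extension. By Claim~\ref{Cl:path}, it is therefore independent of~$f'$. If $f\subseteq g$, we may use the same $f'$ for both, and we get $O_g(h)\circ[\id]_f^g=O_f(h)$. It follows that
\begin{equation}\label{E:O}
O_g(h)\circ\gamma=O_f(h),\quad\text{for every transport $\gamma$ from $f$ to $g$.}
\end{equation}

Put $E(h)=O_{f_A}(h)$. Let $\varphi=\gamma\circ[h]_{f_A}^{f'}$ belong to $E(h)$, and let $h'\colon A'\to A''$. By \eqref{E:O} and~\eqref{E:comp},
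\[
E(h')\circ\varphi=O_{f'}(h')\circ[h]_{f_A}^{f'}=O_{f_A}(h'h)=E(h'h).
\]
This proves (W1). Suppose that $h$ is surjective. A full assignment in~$A'$ has the form $hg$ for some assignment $g$ in~$A$. Let $f$ be a full extension of~$g$. Then $hf$ is full and $[h]_f^{hf}$ is surjective, so all members of $O_f(h)$ are surjective. Now (W2) follows from~\eqref{E:O}.

Finally, let $k=3$. The group $E(\id_A)$ consists of the transports from $f_A$ to itself. Consider a closed path, and choose a full assignment~$g$ whose domain is disjoint from the domains of all its terms. For each term~$f$, the union $f\cup g$ is now an admissible assignment, so we can define the isomorphism
\[
\iota_f=\bigl([\id]_g^{f\cup g}\bigr)^{-1}\circ[\id]_f^{f\cup g}\colon G_f\to G_g.
\]
For terms $f\subseteq f'$, equation~\eqref{E:comp} gives $\iota_{f'}\circ[\id]_f^{f'}=\iota_f$. Hence the transport along the closed path is the identity, and the weak lifting is strict.
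\end{proof}

Lemmas~\ref{L:free}, \ref{L:ladder}, and~\ref{L:weak} together give the following.

\begin{theorem}\label{T:structure}
Assume that \textup{(F)} holds and that $\cV$ has a constant.
\begin{enumerate}
\item The following are equivalent: $\crit{\cV}{\cW}>\aleph_1$; the diagram $\vec F_2$ has a lifting; $\cV$ has a weak lifting in~$\cW$.
\item The following are equivalent: $\crit{\cV}{\cW}>\aleph_2$; $\crit{\cV}{\cW}=\infty$; $\cV$ has a strict weak lifting in~$\cW$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:rigid}
Assume \textup{(F)}. If no finite subdirectly irreducible member of~$\cW$ has a nontrivial automorphism, then $\crit{\cV}{\cW}$ is at most~$\aleph_1$ or equal to~$\infty$.
\end{corollary}

\begin{proof}
If the critical point exceeds~$\aleph_1$, take a weak lifting. A member of $E(\id_A)$ fixes every congruence of $\Gamma A$, so it induces an automorphism of each subdirectly irreducible quotient. These automorphisms are trivial, hence so is $E(\id_A)$. The weak lifting is therefore strict.
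\end{proof}

\section{Local liftings}\label{S:local}

In this section $\cV$ and $\cW$ are finitely generated congruence-distributive varieties of finite type. We show that liftings can be assembled from liftings of quotients of bounded size.

Recall that an operation $m$ of arity $d\ge3$ is a \emph{near-unanimity operation} if it takes the value~$x$ whenever at least $d-1$ of its arguments equal~$x$. Barto's theorem~\cite{Ba} states that if finitely many relations on a finite set are preserved by a sequence of J\'onsson operations, then they are preserved by some near-unanimity operation.

\begin{notation}\label{N:N}
Let $a$ and $b$ be positive integers bounding the sizes of the subdirectly irreducible members of $\cV$ and~$\cW$, respectively. By J\'onsson's Lemma~\cite{Jo}, the sizes of generating algebras will do. If $A\in\cV$ has $n$ elements, then the distributive lattice $\Con A$ has length less than~$n$, hence fewer than $n$ meet-irreducible elements. So
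\begin{equation}\label{E:size}
\text{every lifting of an $n$-element algebra has at most $b^n$ elements.}
\end{equation}
In particular, (F) holds.

Let $D$ be the free algebra of~$\cW$ on $b^a$ generators. It is finite, and the subuniverses of $D^2$ are preserved by its J\'onsson operations. By Barto's theorem, we may fix a near-unanimity operation~$m$ on~$D$, of some arity $d\ge3$, that preserves all subuniverses of~$D^2$. It need not be a term operation. Put $N=a^d$. We denote by $\cV_N$ the finite category of all members of~$\cV$ whose universe is a subset of~$N$, with all homomorphisms. It is closed under taking subalgebras.
\end{notation}

For finite $A\in\cV$, let $Q(A)$ be the set of all surjective homomorphisms from~$A$ onto objects of~$\cV_N$, preordered by inclusion of kernels. The targets of these maps, with the induced surjections, form a diagram indexed by $Q(A)$. Given $h\colon A\to A'$ and $q\in Q(A')$, we view $qh$ as a member of $Q(A)$, whose target is its image.

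\begin{definition}
A \emph{local lifting} of~$A$ is a lifting $L=(L_q)_{q\in Q(A)}$ of that diagram in which all arrows are surjective. A \emph{local morphism} $\varphi\colon L\to L'$ \emph{over} $h\colon A\to A'$ is a family of homomorphisms
\[
\varphi_q\colon L_{qh}\to L'_q,\quad\text{for }q\in Q(A'),
\]
which commutes with the arrows of $L$ and~$L'$, and in which $\varphi_q$ lifts the inclusion of the image of $qh$ into the target of~$q$. If $\varphi'$ is a local morphism over~$h'$, composition is given by $(\varphi'\varphi)_q=\varphi'_q\circ\varphi_{qh'}$.
\end{definition}

\begin{lemma}\label{L:local}
One can assign to each local lifting $L$ of a finite $A\in\cV$ a lifting $\widehat L$ of~$A$, and to each local morphism $\varphi$ over~$h$ a homomorphism $\widehat\varphi$ that lifts~$h$, in a way that preserves identities and composition.
\end{lemma}

\begin{proof}
Let $X$ be the set of all $q\in Q(A)$ whose target has at most $a$ elements. For $J\subseteq X$ with $\card J\le d$, there is $q_J\in Q(A)$ with kernel $\bigcap_{q\in J}\ker q$, since this congruence has at most $a^d=N$ classes. Let $R_J$ be the image of $L_{q_J}$ in $\prod_{q\in J}L_q$. It does not depend on the choice of~$q_J$. As the arrows of~$L$ are surjective, $R_J$ projects onto $R_K$ for each $K\subseteq J$. Put
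\[
\widehat L=\Bigl\{y\in\prod_{q\in X}L_q\Bigm| y\res J\in R_J\text{ whenever }\card J\le2\Bigr\}.
\]

\begin{claim}\label{Cl:ext}
The set $\widehat L$ projects onto $R_J$ whenever $\card J\le2$. In particular, it is a subdirect product of the algebras~$L_q$.
\end{claim}

\begin{cproof}
By~\eqref{E:size}, we can choose a surjective homomorphism $D\onto L_q$ for each $q\in X$. The operation~$m$ preserves the congruences of~$D$, so it induces a near-unanimity operation on each~$L_q$. We let these operations act coordinatewise on products, and we denote by $\overline R_J$ the closure of~$R_J$ under the resulting operation. Then $\overline R_J$ projects onto $\overline R_K$ for $K\subseteq J$. If $\card J=2$, then $R_J$ pulls back to a subuniverse of~$D^2$. Hence $\overline R_J=R_J$ for $\card J\le2$.

Call a tuple $y\in\prod_{q\in J}L_q$, where $J\subseteq X$ is arbitrary, \emph{good} if $y\res K\in\overline R_K$ for all $K\subseteq J$ with $\card K\le d-1$. Members of $\overline R_J$ are good, and good tuples indexed by~$X$ belong to~$\widehat L$. So it suffices to show that a good tuple $y$ indexed by~$J$ has a good extension to $J\cup\set{q}$, for each $q\in X\setminus J$.

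We argue by induction on $\card J$. If $\card J\le d-1$, then $y\in\overline R_J$, and $y$ extends to a member of $\overline R_{J\cup\set{q}}$. Otherwise choose distinct $q_1,\dots,q_d\in J$. By induction, there is $z_i\in L_q$ which extends $y\res(J\setminus\set{q_i})$ to a good tuple. Put $z=m(z_1,\dots,z_d)$, and let $K\subseteq J$ with $\card K\le d-2$. For each~$i$, the tuple $(y\res(K\setminus\set{q_i}),z_i)$ extends to a member of $\overline R_{K\cup\set{q}}$. This member agrees with $y$ on~$K$, except possibly at~$q_i$. Applying $m$ to these $d$ tuples gives $(y\res K,z)\in\overline R_{K\cup\set{q}}$. So $(y,z)$ is good.
\end{cproof}

Let $\eta_q\in\Con\widehat L$ be the kernel of the projection onto~$L_q$. For $J=\set{q,q'}\subseteq X$, Claim~\ref{Cl:ext} shows that $\eta_q\subseteq\eta_{q'}$ if and only if the kernel of $L_{q_J}\to L_q$ is contained in that of $L_{q_J}\to L_{q'}$. By~\eqref{E:adj}, we obtain
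\begin{equation}\label{E:eta}
\eta_q\subseteq\eta_{q'}\iff\ker q\subseteq\ker q'.
\end{equation}
When this holds, $R_J$ is the graph of the arrow $L_q\to L_{q'}$. Every congruence of~$L_q$ is the kernel of such an arrow. So the congruences of~$\widehat L$ above $\eta_q$ are exactly the $\eta_{q'}$ with $\ker q'\supseteq\ker q$.

Every meet-irreducible congruence of~$A$ is the kernel of some $q\in X$, by the choice of~$a$. Every meet-irreducible congruence of~$\widehat L$ lies above some~$\eta_q$, since $\Con\widehat L$ is distributive and $\bigcap_q\eta_q$ is zero; hence it is itself of the form~$\eta_{q'}$. Moreover, $\eta_q$ is meet-irreducible if and only if $\ker q$ is, because $L_q$ lifts the target of~$q$. By~\eqref{E:eta}, the assignment $\ker q\mapsto\eta_q$ is therefore an isomorphism between the posets of meet-irreducible elements of the finite distributive lattices $\Con A$ and $\Con\widehat L$. It extends to an isomorphism $\tau\colon\Con A\to\Con\widehat L$. Comparing the meet-irreducible elements above $\ker q$ and above~$\eta_q$, we see that
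\begin{equation}\label{E:tau}
\tau(\ker q)=\eta_q,\quad\text{for all }q\in X.
\end{equation}

Now let $\varphi\colon L\to L'$ be a local morphism over $h\colon A\to A'$, and use primes for the objects attached to~$L'$. If $q\in X'$, then $qh\in X$. For $y\in\widehat L$, put
\[
\widehat\varphi(y)=\bigl(\varphi_q(y_{qh})\bigr)_{q\in X'}.
\]
For $J=\set{q_1,q_2}\subseteq X'$, the pair $(y_{q_1h},y_{q_2h})$ comes from an element of $L_{q_Jh}$. The image of that element under $\varphi_{q_J}$ shows that $\widehat\varphi(y)\res J\in R'_J$. So $\widehat\varphi$ is a homomorphism from $\widehat L$ to~$\widehat{L'}$. The formula clearly respects identities and composition.

Each $\varphi_q$ is one-to-one, so $\widehat\varphi^{\,-1}(\eta'_q)=\eta_{qh}$ for $q\in X'$. By~\eqref{E:tau}, this is equation~\eqref{E:adj} for $\beta=\ker q$. Both sides of~\eqref{E:adj} preserve meets, and every congruence of~$A'$ is a meet of such kernels. Hence $\widehat\varphi$ lifts~$h$.
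\end{proof}

\section{Canonical liftings}\label{S:canon}

Here we only need (F), and $N$ may be any positive integer. The category $\cV_N$ is defined as in Notation~\ref{N:N}. It is finite, because $\cV$ is locally finite.

A \emph{word} is a finite sequence, possibly empty. The \emph{reduction} $\red w$ of a word~$w$ is obtained by keeping only the first occurrence of each letter, and $w$ is \emph{reduced} if $\red w=w$. Maps are applied to words letter by letter. For a word $w$ over an algebra, $\gen{w}$ is the subalgebra generated by its letters.

A surjection $u$ from $\omega$ onto an ordinal $\le\omega$ is \emph{rigid} if $\min u^{-1}\set{i}$ increases with~$i$. For a rigid surjection $u\colon\omega\to\omega$ and a word~$w$ of length~$n$, put
\[
w^u=w\circ\bigl(u\res\min u^{-1}\set{n}\bigr).
\]
The operation $w\mapsto w^u$ commutes with maps applied to the letters, and it preserves the prefix relation. Furthermore, $\red(w^u)=\red w$ and $(w^u)^v=w^{u\circ v}$.

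The Dual Ramsey Theorem of Carlson and Simpson \cite[Theorem~1.2]{CS} can be stated as follows. For every Borel coloring, with finitely many colors, of the rigid surjections $\omega\to k$, where $0<k<\omega$, there is a rigid surjection $u\colon\omega\to\omega$ such that all the maps $p\circ u$, with $p\colon\omega\to k$ rigid, have the same color. We use the following standard consequence.

\begin{lemma}\label{L:Ramsey}
Let finitely many colorings $\chi$ be given, each of which colors the words over some finite alphabet with finitely many colors. There is a rigid surjection $u\colon\omega\to\omega$ such that, for each of them, $\chi(w^u)$ depends only on $\red w$.
\end{lemma}

\begin{proof}
Fix $\chi$ and a reduced word $r$ of length~$k$. Give a rigid surjection $p\colon\omega\to k+1$ the color $\chi\bigl(r\circ(p\res\min p^{-1}\set{k})\bigr)$. This coloring is continuous. Every word $w$ with reduction~$r$ arises in this way from some~$p$, and then $w^u$ arises from $p\circ u$. So the Dual Ramsey Theorem gives $u$ such that $\chi(w^u)$ is constant on those words. This property persists when $u$ is replaced by $v\circ u$, as $w^{v\circ u}=(w^v)^u$ and $\red(w^v)=r$. We can thus treat the finitely many pairs $(\chi,r)$ one after the other.
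\end{proof}

\begin{notation}
The categories $\cD_0\subseteq\cD_1$ have as objects the pairs $(A,w)$, where $A\in\cV$ is finite and $w$ is a word over~$A$ with $\gen{w}=A$. An arrow $(A,w)\to(A',w')$ is a homomorphism $h\colon A\to A'$ such that $h(w)=w'$ in the case of~$\cD_0$, and such that $h(w)$ is a prefix of~$w'$ in the case of~$\cD_1$. There is at most one arrow between two given objects. We denote by $\cD_i^N$ the full subcategory of~$\cD_i$ defined by $A\in\cV_N$.

The \emph{finite} categories $\cR_0\subseteq\cR_1$ have as objects the pairs $(A,r)$ in~$\cD_0^N$ with $r$ reduced. An arrow $(A,r)\to(A',r')$ is a homomorphism~$h$ such that $\red h(r)=r'$ in the case of~$\cR_0$, and such that $\red h(r)$ is a prefix of~$r'$ in the case of~$\cR_1$. Reduction of words defines functors $\red\colon\cD_i^N\to\cR_i$.

We view each of these categories as a diagram in~$\cV$, through $(A,w)\mapsto A$. A lifting is \emph{tight} if it sends the arrows of~$\cD_0$ (respectively, $\cR_0$) to surjections. If $\Gamma$ is a tight lifting of~$\cD_i$, then so is $\Gamma^u$, its composite with the functor $(A,w)\mapsto(A,w^u)$.
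\end{notation}

\begin{lemma}\label{L:canon}
Let $i\in\set{0,1}$, and let $\Gamma$ be a tight lifting of~$\cD_i$ such that, for each~$A$, the liftings $\Gamma(A,w)$ range over a finite set. There are a rigid surjection~$u$ and a tight lifting $\Delta$ of~$\cR_i$ such that $\Gamma^u=\Delta\circ\red$ on~$\cD_i^N$.
\end{lemma}

By (F), the finiteness assumption can always be met by passing to isomorphic copies.

\begin{proof}
For each $A\in\cV_N$, color a word $w$ over~$A$ by the lifting $\Gamma(\gen{w},w)$, together with the images under~$\Gamma$ of all arrows of~$\cD_0^N$ issuing from $(\gen{w},w)$. Those arrows are indexed by the surjective homomorphisms from $\gen{w}$ onto objects of~$\cV_N$, so there are finitely many colors.

If $i=1$, we also color the words $t$ over the alphabet obtained from~$A$ by adding a marked copy $x^\bullet$ of each element~$x$. Let $w$ be the longest prefix of~$t$ without marked letters, and let $w'$ be the result of erasing the marks in~$t$. The color of~$t$ is the homomorphism $\Gamma(w\to w')$, where $w\to w'$ abbreviates the inclusion arrow $(\gen{w},w)\to(\gen{w'},w')$. Observe that the color of~$t^u$ is $\Gamma^u(w\to w')$.

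Apply Lemma~\ref{L:Ramsey} to all these colorings. On~$\cD_0^N$, the values of $\Gamma^u$ on objects and arrows then depend only on their reductions.

Suppose that $i=1$. Considering $t=wx^\bullet$, we see that $\Gamma^u(w\to wx)$ depends only on $\gen{wx}$, $\red w$, and~$x$. Considering $t=wx^\bullet x^\bullet$, which has the same reduction, we see that $\Gamma^u(w\to wxx)=\Gamma^u(w\to wx)$. If $x$ occurs in~$w$, then $\red(wx)=\red w$, so $e=\Gamma^u(w\to wx)$ is an endomorphism, it equals $\Gamma^u(wx\to wxx)$, and therefore $e\circ e=e$. As $e$ is one-to-one, it is the identity.

An arrow $h\colon(A,w)\to(A',w')$ of~$\cD_1^N$ is the composite of the arrow $(A,w)\to(h(A),h(w))$ of~$\cD_0^N$ with a sequence of extensions by one letter. Extensions by a letter already present are sent to identities. The other ones are determined, up to reduction, by $\red h(w)$ and $\red w'$. Hence $\Gamma^u(h)$ depends only on the reduction of the arrow~$h$.

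For both values of~$i$, every arrow of~$\cR_i$ with source $\red(A,w)$ is the reduction of an arrow of~$\cD_i^N$ with source $(A,w)$. So every composable pair in~$\cR_i$ comes from a composable pair in~$\cD_i^N$, and $\Gamma^u$ induces a functor~$\Delta$ on~$\cR_i$. It is a tight lifting.
\end{proof}

The category $\cR_1$ accounts for adding letters on the right. To deal with~$\vec F_2$, we must add letters on the left as well.

\begin{definition}
The finite category $\cT$ has as objects the triples $(A,x,r)$, where $A\in\cV_N$, $x\in A$, and $r$ is a reduced word over~$A$ with $\gen{xr}=A$. An arrow $(A,x,r)\to(A',x',r')$ is a homomorphism $h\colon A\to A'$ such that $h(x)=x'$ and $\red h(r)$ is a prefix of~$r'$. Both $(A,x,r)\mapsto(\gen{r},r)$ and $(A,x,r)\mapsto(A,\red(xr))$ define functors from $\cT$ to~$\cR_1$.

A \emph{shift} for a lifting $\Delta$ of~$\cR_1$ is a family of homomorphisms
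\[
\sigma(A,x,r)\colon\Delta(\gen{r},r)\to\Delta(A,\red(xr)),
\]
natural in $(A,x,r)\in\cT$, such that $\sigma(A,x,r)$ lifts the inclusion $\gen{r}\into A$.
\end{definition}

We denote by $i_n\colon F(n)\to F(n+1)$ the inclusion, and by $j_n\colon F(n)\to F(n+1)$ the homomorphism that sends each generator $k$ to $k+1$. Note that $j_{n+1}i_n=i_{n+1}j_n$. For an object $(A,w)$ of~$\cD_1$ with $w$ of length~$n$, we denote by $\overline w\colon F(n)\onto A$ the homomorphism extending~$w$.

\begin{lemma}\label{L:shift}
If $\cV$ has a weak lifting, then $\cR_1$ has a tight lifting with a shift.
\end{lemma}

\begin{proof}
Let $(\Gamma,E)$ be a weak lifting. We first construct a tight lifting of~$\cD_1$ with values in~$E$. Choose $\rho'_n\in E(i_n)$ for each~$n$, and $q'_w\in E(\overline w)$ for each object $(A,w)$. Let $h\colon(A,w)\to(A',w')$ be an arrow, with $w$ of length~$n$ and $w'$ of length~$n'$. By (W1),
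\[
q'_{w'}\rho'_{n'-1}\cdots\rho'_n\in E(h\overline w)=E(h)\circ q'_w.
\]
As $q'_w$ is surjective, there is a unique $\Phi(h)\in E(h)$ with $\Phi(h)q'_w=q'_{w'}\rho'_{n'-1}\cdots\rho'_n$. Put $\Phi(A,w)=\Gamma A$. By uniqueness, $\Phi$ is a functor, and it is tight by~(W2). Apply Lemma~\ref{L:canon} to~$\Phi$ and put $\Psi=\Phi^u$. Then $\Psi$ is a tight lifting of the whole of~$\cD_1$, we still have $\Psi(A,w)=\Gamma A$ and $\Psi(h)\in E(h)$, and $\Psi=\Delta\circ\red$ on~$\cD_1^N$ for a tight lifting $\Delta$ of~$\cR_1$.

Regard $F(n)$, with the word of its free generators, as an object of~$\cD_1$. Then $i_n$ and $\overline w$ are arrows of~$\cD_1$. Put $\rho_n=\Psi(i_n)$ and $q_w=\Psi(\overline w)$. We choose $\sigma_n\in E(j_n)$ by induction so that
\begin{equation}\label{E:square}
\sigma_{n+1}\rho_n=\rho_{n+1}\sigma_n.
\end{equation}
This is possible, because $\rho_{n+1}\sigma_n$ belongs to $E(j_{n+1}i_n)=E(j_{n+1})\circ\rho_n$.

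Let $A\in\cV_N$, let $x\in A$, and let $w$ be a word of length~$n$, not necessarily reduced, with $\gen{xw}=A$. Let $\iota\colon\gen{w}\into A$ be the inclusion. As $\overline{xw}\circ j_n=\iota\circ\overline w$, there is a unique $\sigma'(A,x,w)\in E(\iota)$ such that
\[
\sigma'(A,x,w)\circ q_w=q_{xw}\circ\sigma_n.
\]
Let $(A',x',w')$ be another such triple, with $w'$ of length~$n'$. Suppose that $h\colon A\to A'$ sends $x$ to~$x'$ and $w$ to a prefix of~$w'$. Then $h$ is an arrow $(A,xw)\to(A',x'w')$, and its restriction $h_0$ is an arrow $(\gen{w},w)\to(\gen{w'},w')$. Using~\eqref{E:square}, we obtain
\begin{align*}
\Psi(h)\,\sigma'(A,x,w)\,q_w
&=q_{x'w'}\,\rho_{n'}\cdots\rho_{n+1}\,\sigma_n
=q_{x'w'}\,\sigma_{n'}\,\rho_{n'-1}\cdots\rho_n\\
&=\sigma'(A',x',w')\,\Psi(h_0)\,q_w.
\end{align*}
Since $q_w$ is surjective, it follows that
\begin{equation}\label{E:nat}
\Psi(h)\circ\sigma'(A,x,w)=\sigma'(A',x',w')\circ\Psi(h_0).
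\end{equation}

Now apply Lemma~\ref{L:Ramsey} to the colorings $w\mapsto\sigma'(A,x,w)$, giving an extra color to the words with $\gen{xw}\ne A$. We get a rigid surjection~$v$ such that $\sigma'(A,x,w^v)$ depends only on $A$, $x$, and $\red w$. Put $\sigma(A,x,r)=\sigma'(A,x,r^v)$.

Let $h\colon(A,x,r)\to(A',x',r')$ be an arrow of~$\cT$. Choose a word $w'$ with prefix $h(r)$ and reduction~$r'$. Then $h(r^v)$ is a prefix of $(w')^v$. Write~\eqref{E:nat} for the words $r^v$ and $(w')^v$. Since $\Psi=\Delta\circ\red$ on~$\cD_1^N$, and since $\red(xw^v)=\red(xw)$ for every word~$w$, this equation is the naturality of~$\sigma$ at~$h$. So $\sigma$ is a shift for~$\Delta$.
\end{proof}

\section{Critical points}\label{S:crit}

We are ready to replace each threshold by a finite condition.

\begin{theorem}\label{T:tests}
Let $\cV$ and $\cW$ be finitely generated congruence-distributive varieties of finite type, where $\cV$ has a constant. Let $N$ be as in Notation~\textup{\ref{N:N}}.
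\begin{enumerate}
\item $\crit{\cV}{\cW}\ge\aleph_0$ if and only if $\cR_0$ has a tight lifting.
\item $\crit{\cV}{\cW}>\aleph_0$ if and only if $\cR_1$ has a tight lifting.
\item $\crit{\cV}{\cW}>\aleph_1$ if and only if $\cR_1$ has a tight lifting with a shift.
\item $\crit{\cV}{\cW}>\aleph_2$ if and only if $\Conc\cV\subseteq\Conc\cW$, if and only if the diagram $\cV_N$ has a lifting that preserves surjections.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that the finite conditions are necessary. If the critical point is not finite, then each $F(n)$ has a lifting~$G_n$. Sending $(A,w)$ to the quotient of $G_n$ determined by $\overline w\colon F(n)\onto A$, we get a tight lifting of~$\cD_0$ by Lemma~\ref{L:quot}. If the critical point exceeds~$\aleph_0$, then by Lemma~\ref{L:free} the $G_n$ can be taken from a lifting of~$\vec F_1$, and the same construction gives a tight lifting of~$\cD_1$. Necessity in (1) and~(2) now follows from Lemma~\ref{L:canon}. In~(3) it follows from Theorem~\ref{T:structure}(1) and Lemma~\ref{L:shift}, and in~(4) from Theorem~\ref{T:structure}(2).

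We turn to sufficiency. The members of $Q(F(n))$ are exactly the maps~$\overline w$, for $(A,w)$ in~$\cD_0^N$ with $w$ of length~$n$.

(1) A tight lifting $\Delta$ of~$\cR_0$ defines a local lifting $L^n$ of $F(n)$, with $L^n_{\overline w}=\Delta(A,\red w)$. By Lemma~\ref{L:local}, each $F(n)$ has a lifting. Hence so does each finite member of~$\cV$. A member of~$\cV$ with finitely many congruences is a subdirect product of finitely many finite algebras, so it is finite. Thus the critical point is not finite.

(2) If $\Delta$ is a tight lifting of~$\cR_1$, then the homomorphisms
\[
\Delta(\gen{w},\red w)\to\Delta(A,\red(wy)),\quad\text{for }(A,wy)\text{ in }\cD_0^N\text{ with $w$ of length $n$},
\]
form a local morphism $\rho_n\colon L^n\to L^{n+1}$ over~$i_n$. By Lemma~\ref{L:local}, the chain $\vec F_1$ has a lifting. So $F(\omega)$ has a lifting, and $\crit{\cV}{\cW}>\aleph_0$ by Lemma~\ref{L:basic}.

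(3) Let $\sigma$ be a shift for~$\Delta$. By naturality, the homomorphisms $\sigma(A,x,\red w)$, for $(A,xw)$ in~$\cD_0^N$ with $w$ of length~$n$, form a local morphism $\sigma_n\colon L^n\to L^{n+1}$ over~$j_n$. We have $\sigma_{n+1}\rho_n=\rho_{n+1}\sigma_n$. Indeed, at the index $(A,xwy)$ this equation expresses the naturality of~$\sigma$ at the inclusion arrow
\[
(\gen{xw},x,\red w)\to(A,x,\red(wy)).
\]
Lemma~\ref{L:local} yields liftings $B_n$ of $F(n)$, and homomorphisms $\widehat\rho_n,\widehat\sigma_n\colon B_n\to B_{n+1}$ that lift $i_n,j_n$ and satisfy the same commutation rule. Assign $B_n$ to each interval with $n$ elements. To an inclusion of intervals that adds $k$ points on the left and $l$ points on the right, assign the composite of $k$ maps~$\widehat\sigma$ and $l$ maps~$\widehat\rho$; the order of the factors is irrelevant. This is a lifting of~$\vec F_2$, so $\crit{\cV}{\cW}>\aleph_1$ by Theorem~\ref{T:structure}(1).

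(4) Let $\Delta$ be a lifting of~$\cV_N$ that preserves surjections. It defines a local lifting of every finite $A\in\cV$, with $L_q=\Delta(q(A))$. It also defines, functorially, a local morphism over every $h\colon A\to A'$, with $\varphi_q=\Delta(qh(A)\into q(A'))$. By Lemma~\ref{L:local}, the diagram of all finite subalgebras of any member of~$\cV$ has a lifting. Lemma~\ref{L:basic}(1) gives $\Conc\cV\subseteq\Conc\cW$.
\end{proof}

\begin{theorem}\label{T:main}
There is an algorithm which, given finite algebras $A_0$ and $B_0$ of finite similarity types with $\Var B_0$ congruence-distributive, determines whether $\crit{\Var A_0}{\Var B_0}$ is finite, $\aleph_0$, $\aleph_1$, $\aleph_2$, or~$\infty$. If $\Var A_0$ is also congruence-distributive, the algorithm returns the exact value in the finite case as well.
\end{theorem}

\begin{proof}
The finitely generated free algebras of a variety $\Var C$, with $C$ finite, can be computed inside finite powers of~$C$. Hence membership of a finite algebra in $\Var C$ is decidable.

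By~\cite{Jo}, the variety $\Var A_0$ is congruence-distributive if and only if its free algebra on three generators has a distributive congruence lattice. If this fails, that finite lattice is not a congruence lattice in $\Var B_0$, and the critical point is finite.

Otherwise, let $\cV$ be $\Var A_0$ with a constant added, and put $\cW=\Var B_0$. The variety~$\cV$ is congruence-distributive, and its subdirectly irreducible members have at most $a=\card A_0$ elements; in particular, it is finitely generated. Put $b=\card B_0$ and compute the algebra~$D$ of Notation~\ref{N:N}. Search through $d=3,4,\dots$ for a $d$-ary near-unanimity operation on~$D$ that preserves all subuniverses of~$D^2$. The search halts by Barto's theorem. Put $N=a^d$, and compute the finite categories $\cV_N$, $\cR_0$, $\cR_1$, and~$\cT$.

By~\eqref{E:size}, the algebras occurring in liftings of these diagrams have at most $b^N$ elements. So the four conditions of Theorem~\ref{T:tests} can be tested by exhaustive search. Their truth values determine which of the five cases holds.

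It remains to compute the critical point when it is finite. A finite lattice~$K$ is the congruence lattice of a member of~$\cW$ if and only if it is the congruence lattice of a member with at most $b^{\card K}$ elements. The same holds for~$\cV$, with $a$ in place of~$b$. Both conditions are decidable. List the finite lattices in order of size, and return the size of the first one that is represented in~$\cV$ and not in~$\cW$.
\end{proof}

\begin{corollary}
Given finite algebras of finite types that generate congruence-distributive varieties $\cV$ and~$\cW$, one can decide whether $\cV$ and $\cW$ have the same congruence lattices. One can also decide whether they have the same finite congruence lattices, and whether $\Conc\cV$ and $\Conc\cW$ have the same members of cardinality at most~$\kappa$, for $\kappa=\aleph_0$ and for $\kappa=\aleph_1$.
\end{corollary}

\begin{proof}
Compute $\crit{\cV}{\cW}$ and $\crit{\cW}{\cV}$.
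\end{proof}

\section{Beyond congruence-distributivity}

The examples in the Introduction show that no two of the four conditions of Theorem~\ref{T:tests} are equivalent, even for varieties of lattices. We have made no attempt to keep the algorithm efficient.

Sections~\ref{S:free}, \ref{S:weak}, and~\ref{S:canon} use nothing beyond~(F). So the finite conditions of Theorem~\ref{T:tests} remain necessary, for every~$N$, when $\cV$ and $\cW$ are finitely generated congruence-modular varieties of finite type, such as varieties of groups or rings. What is missing there is a substitute for Lemma~\ref{L:local}. Without distributivity, the projections of a subdirect product onto pairs of factors no longer determine its congruence lattice. We do not know whether critical points between such varieties are computable.

\end{document}
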